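\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\mc}{\mathcal}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{Guesswork and the Tilt for\\ String-Sources with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The guesswork of a string is its rank when all strings of the same length are sorted by decreasing probability. It counts the queries of a brute-force attacker, and its logarithm gives the length of an optimal one-to-one code. Beirami, Calderbank, Christiansen, Duffy, and M\'edard proved that two memoryless sources share their guesswork exactly when one is a tilt of the other. In this paper, we study how far this characterization survives memory. We let one source be any ergodic finite-state hidden Markov source and the other any stationary ergodic process with the same support, excluding only essentially uniform sources. The expected logarithmic cost of guessing the second source in the order of the first is either linear in the length or bounded. It is bounded if and only if the second source is within a constant factor of a tilt of the first. If the first source is non-lattice, the cost tends to zero if and only if the unnormalized relative entropy to a tilt does. Neither error term can be removed. It follows that, unlike a memoryless source, almost every hidden Markov source is determined by its guesswork. Finally, we show that the characterization is false for general ergodic sources, even on the exponential scale: two mixing sources can order all strings identically although, at infinitely many lengths, one is at linear relative entropy from every tilt of the other.
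\end{abstract}

\section{Introduction}
\subsection{Motivation}

Massey~\cite{massey} and Ar{\i}kan~\cite{arikan} related the number of guesses needed to find a random string to its Shannon and R\'enyi entropies. The moments of guesswork were later determined for Markov chains~\cite{malone} and for more general stationary sources~\cite{pfister}, and Christiansen and Duffy~\cite{cd} obtained a large deviation principle. These results describe how well the optimal list of guesses performs on a given source.

In applications the source enters only through that list. This is the case for a brute-force attack, for one-to-one source coding~\cite{alon}, and for decoding by guessing the channel noise~\cite{grand}. It is therefore natural to ask which sources share a list. Beirami \emph{et al.}~\cite[Theorem~1]{bccdm} answered this for memoryless sources with positive probabilities and unique most and least likely letters. Two such sources have the same guesswork at all lengths if and only if one is obtained by raising the probabilities of the other to a positive power and normalizing. This operation is the tilt. Salamatian \emph{et al.}~\cite{salamatian} computed the per-letter cost of using a mismatched list in one-to-one coding, again for memoryless sources, and showed that it vanishes only on the tilted family. Recent uses of the tilt in conditional guesswork~\cite{girish} and in noise-guessing decoding~\cite{miyamoto} also concern memoryless models.

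Markov and hidden Markov sources were proposed as future work in~\cite{bccdm}. We know of no earlier extension of the characterization to them. One difficulty is that, with memory, the tilts at different lengths are usually not the marginals of any process. Another is that a hidden Markov source may be periodic, may forbid some strings, and may never forget its initial state.

\subsection{Problem setup, definitions, and notation}

Let $\X$ be an alphabet of size $K\ge2$. A string-source, or source, $\mu$ is a stationary process on $\X$. We write $\mu(x)$ for the probability of a string $x$ of length $|x|$, and $\mu^n$ for the law of $X^n=X_1\cdots X_n$. A string is \emph{admissible} if $\mu(x)>0$, and its information is $\imath_\mu(x)=-\log\mu(x)$. Logarithms are natural, $H(\mu)$ is the entropy rate, and $D$ is relative entropy. We write $a\asymp b$ if $c^{-1}b\le a\le cb$ for a constant $c$ independent of the strings, lengths, or matrices involved.

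\begin{definition}[guesswork and cost of mismatch]
An \emph{ordering} of a finite set of size $N$ is a bijection $G$ onto $\{1,\dots,N\}$. For a distribution $P$, let $G_P$ be an ordering along which $P$ is non-increasing, with ties broken in any way, and put
\[
\Delta(P,G):=\E_P\log G-\E_P\log G_P .
\]
The guesswork of $\mu$ is $G^n_\mu:=G_{\mu^n}$, and the cost of mismatch is $\Delta^n(\rho\|\mu):=\Delta(\rho^n,G^n_\mu)$.
\end{definition}

The cost is nonnegative, and it is zero exactly when $G^n_\mu$ is also optimal for $\rho^n$. In particular, sources with the same guesswork have zero cost at every length.

\begin{definition}[flat source]
A source is \emph{flat} if $\mu(x)\asymp\mu(y)$ for admissible strings with $|x|=|y|$.
\end{definition}

We compare non-flat sources that have the same admissible strings. Any two of the sources considered in~\cite{bccdm} meet these conditions.

\begin{definition}[hidden Markov source]
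A \emph{hidden Markov source} with $s$ states is given by nonnegative $s\times s$ matrices $(M_a)_{a\in\X}$ whose sum $M$ is stochastic and irreducible. With $\pi$ the stationary row vector of $M$,
\[
\mu(x)=\pi M_x\one,\qquad M_x:=M_{x_1}\cdots M_{x_n}.
\]
For a nonempty string $u$, let $r(u):=\lim_k\mu(u^k)^{1/k}$, which is the spectral radius of $M_u$. The source is \emph{lattice} if there is $d>0$ such that $\log(r(u)/r(v))\in d\mathbb Z$ whenever $|u|=|v|$ and $r(u)r(v)>0$.
\end{definition}

Every ergodic output of a stationary finite hidden chain has this form, since it coincides with the output of one irreducible class. We write $\|A\|$ for the sum of the absolute values of the entries of a matrix or vector. This norm is submultiplicative, and $\mu(x)\asymp\|M_x\|$.

\begin{definition}[quasi-multiplicative source]
A source is \emph{quasi-multiplicative} if there are $C\ge1$ and $\tau\in\mathbb N$ such that, for all strings $u,v$,
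\begin{equation}
\mu(uv)\le C\mu(u)\mu(v),\qquad \max_{|w|\le\tau}\mu(uwv)\ge C^{-1}\mu(u)\mu(v).
\label{eq:qm}
\end{equation}
\end{definition}

Every hidden Markov source is quasi-multiplicative. The first bound follows from submultiplicativity, and the second holds because $\sum_{|w|<s}M_w=\sum_{k<s}M^k$ has positive entries.

\subsection{The tilt}

\begin{definition}[tilt of order $\alpha$~\cite{bccdm}]
For $\alpha\ge0$, the distribution $T(\mu^n,\alpha)$ is carried by the admissible strings of length $n$ and is given there by
\[
T(\mu^n,\alpha)(x):=\frac{\mu(x)^\alpha}{Z_n(\alpha)},\qquad Z_n(\alpha):=\sum_{|y|=n,\ \mu(y)>0}\mu(y)^\alpha .
\]
\end{definition}

The ordering $G^n_\mu$ is optimal for each of these distributions. If $\mu$ is memoryless, they are the marginals of a memoryless source $T(\mu,\alpha)$. In general they are not consistent in $n$, so we must ask how closely a source with the same guesswork has to follow them.

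\subsection{Organization and contribution}

In Section~\ref{sec:prop}, we collect properties of the tilt and prove two non-asymptotic bounds on the cost of mismatch.

In Section~\ref{sec:order}, we let $\mu$ be quasi-multiplicative and $\rho$ be an arbitrary ergodic source. Theorem~\ref{thm:bounded} shows that the cost is either linear or bounded, and that it is bounded exactly when $\rho^n\asymp T(\mu^n,\alpha)$. This extends the characterization in~\cite{bccdm} and the criterion for vanishing per-letter cost in~\cite{salamatian}. The main outside ingredient is the uniqueness theorem for equilibrium states of Feng and Lau~\cite{fenglau} and Feng~\cite{feng}.

In Section~\ref{sec:hmm}, we let $\mu$ be a non-lattice hidden Markov source. Theorem~\ref{thm:vanish} shows that the cost tends to zero exactly when $D(\rho^n\|T(\mu^n,\alpha))\to0$. For non-lattice Markov chains this gives the exact tilt, as in the memoryless case. It also shows that the degree of freedom lost in~\cite{bccdm} is exceptional: guesswork determines every non-lattice binary hidden Markov source, and almost every hidden Markov source on any alphabet. Two examples show that the error terms in both theorems are needed.

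In Section~\ref{sec:counter}, we ask whether structural assumptions can be dropped altogether. Theorem~\ref{thm:counter} shows that they cannot, even if only $D(\rho^n\|T(\mu^n,\alpha))=o(n)$ is required. Section~\ref{sec:end} lists the questions that remain.

\section{Properties of the Tilt and of the Cost of Mismatch}
\label{sec:prop}

We first recall that the tilts are uniformly close to a stationary source.

\begin{lemma}[Feng]
Let $\mu$ be quasi-multiplicative and $\alpha\ge0$. There is exactly one source $\mu_\alpha$ with $D(\mu_\alpha^n\|T(\mu^n,\alpha))=o(n)$. It is ergodic, and $\mu_\alpha^n\asymp T(\mu^n,\alpha)$.
\label{lem:feng}
\end{lemma}
\begin{IEEEproof}
Theorem~5.5 of~\cite{feng} states that a positive function $\phi$ on the language of a subshift, satisfying the two bounds in~\eqref{eq:qm}, has a unique equilibrium state. It further states that this measure is ergodic and gives $x$ a probability $\asymp\phi(x)/\sum_{|y|=|x|}\phi(y)$. By the variational principle~\cite[Section~3]{feng}, the equilibrium states are the stationary $\nu$ on the subshift with
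\[
H(\nu)+\lim_n\frac1n\E_\nu\log\phi(X^n)=\lim_n\frac1n\log\sum_{|y|=n}\phi(y).
\]
For $\phi=\mu^\alpha$ on the admissible strings, this says that $D(\nu^n\|T(\mu^n,\alpha))=o(n)$.
\end{IEEEproof}

For hidden Markov sources we need a formula for $\mu_\alpha$. The transfer operator construction is standard for matrix products~\cite{guivarch,piraino}. We include it because we assume no contraction.

\begin{lemma}
Let $\mu$ be a hidden Markov source and $\alpha>0$. There are $\lambda>0$ and a continuous function $\Phi$ on nonnegative matrices, homogeneous of degree $\alpha$, such that
\[
\mu_\alpha(x)=\lambda^{-|x|}\Phi(M_x),\qquad \Phi(A)\asymp\|A\|^\alpha,\qquad Z_n(\alpha)\asymp\lambda^n .
\]
\label{lem:phi}
\end{lemma}
\begin{IEEEproof}
On the simplex of probability column vectors put $\mc Lf(v)=\sum_a\|M_av\|^\alpha f(M_av/\|M_av\|)$, omitting terms with $M_av=0$. This operator preserves continuous functions, and $\mc L1>0$. The Schauder--Tychonoff theorem gives a probability measure $\eta$ with $\mc L^*\eta=\lambda\eta$ and $\lambda>0$. Define $\eta',\lambda'$ in the same way for row vectors, and let $\Phi(A)=\iint(lAv)^\alpha\,d\eta'(l)\,d\eta(v)$. Then
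\[
\sum_a\Phi(AM_a)=\lambda\Phi(A),\qquad\sum_a\Phi(M_aA)=\lambda'\Phi(A).
\]
With the positive matrix $Q=\sum_{k<s}M^k$, it follows that
\[
\Phi(A)\asymp\sum_{|u|,|w|<s}\Phi(M_uAM_w)\asymp\Phi(QAQ)\asymp\|A\|^\alpha .
\]
Taking $A$ to be the identity gives $\lambda=\lambda'$. Normalize $\Phi$ to equal $1$ at the identity. Then $\lambda^{-|x|}\Phi(M_x)$ is a stationary source comparable to $\lambda^{-|x|}\mu(x)^\alpha$. Summing over $x$ gives $Z_n(\alpha)\asymp\lambda^n$, and Lemma~\ref{lem:feng} identifies the source.
\end{IEEEproof}

The next two lemmas hold for any distribution $P$ and any ordering $G$ of a finite set.

\begin{lemma}
Let $Q$ be a distribution that is non-increasing along $G$, and suppose that $P\le cQ$. For every integer $R\ge1$,
\[
\Delta(P,G)\le\frac{c+1}{R}+2\|P-Q\|_1\log R .
\]
\label{lem:upper}
\end{lemma}
\begin{IEEEproof}
Let $U_k=\{G_P\le k\}$ and $V_k=\{G\le k\}$. Let $q_k$ be the $k$th largest value of $Q$, or $0$ if there is none. We have $\Delta(P,G)=\sum_k\log(1+1/k)\,(P(U_k)-P(V_k))$, and
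\[
P(U_k)-P(V_k)=\sum_{x\in U_k\setminus V_k}(P(x)-q_k)+\sum_{x\in V_k\setminus U_k}(q_k-P(x)).
\]
The terms with $G(x)>kR$ add up to at most $ckq_{kR}$, and those with $G(x)\le k/R$ to at most $kq_k/R$. Since $\sum_kq_{kR}\le1/R$, they contribute at most $(c+1)/R$ to $\Delta$. Every other term is at most $|P(x)-Q(x)|$. For fixed $x$, such a term requires $G(x)/R\le k<RG(x)$, and the weights $\log(1+1/k)$ in this range sum to at most $2\log R$.
\end{IEEEproof}

\begin{lemma}
Let $\varphi$ be an injective map, defined on a subset $\mc A$, with $G(\varphi(x))>G(x)$ for all $x\in\mc A$. Then
\[
\sum_{x\in\mc A}\big(P(\varphi(x))-P(x)\big)_+\le\sqrt{8\Delta(P,G)} .
\]
\label{lem:lower}
\end{lemma}
\begin{IEEEproof}
For $0<t<\max P$ let $L_t=\{P>t\}$ and $k_t=|L_t|$. Then $\int k_t\,dt=1$ and
\[
\Delta(P,G)=\int\Big(\sum_{x\in L_t}\log G(x)-\log k_t!\Big)dt .
\]
If exactly $d_t$ elements of $L_t$ have rank above $k_t$, the integrand is at least
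\[
\sum_{i=1}^{d_t}\log\frac{k_t+i}{k_t-d_t+i}\ge d_t\log\Big(1+\frac{d_t}{k_t}\Big)\ge\frac{d_t^2}{2k_t}.
\]
Let $m_t$ count the $x\in\mc A$ with $x\notin L_t$ and $\varphi(x)\in L_t$. Each of them has $G(x)\le k_t$ or $G(\varphi(x))>k_t$, so $m_t\le2d_t$. The sum in the lemma equals $\int m_t\,dt$. By Cauchy--Schwarz its square is at most $\int m_t^2/k_t\,dt\le8\Delta(P,G)$.
\end{IEEEproof}

\section{Equivalent Order Class up to a Bounded Cost}
\label{sec:order}

In this section we find all ergodic sources for which the guesswork of $\mu$ is nearly optimal.

\begin{theorem}
Let $\mu$ be quasi-multiplicative and not flat, and let $\rho$ be an ergodic source with the same admissible strings. Then
\begin{equation}
\lim_{n\to\infty}\frac1n\Delta^n(\rho\|\mu)=\min_{\alpha\ge0}\ \lim_{n\to\infty}\frac1nD(\rho^n\|T(\mu^n,\alpha)),
\label{eq:rate}
\end{equation}
and the following are equivalent:
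\begin{itemize}
\item[(a)] $\liminf_n\Delta^n(\rho\|\mu)/n=0$;
\item[(b)] $\sup_n\Delta^n(\rho\|\mu)<\infty$;
\item[(c)] $\rho^n\asymp T(\mu^n,\alpha)$ for some $\alpha\ge0$, that is, $\rho=\mu_\alpha$.
\end{itemize}
The order $\alpha$ in (c) is unique, and it is positive unless $\rho$ is flat. In particular, (c) holds if $G^n_\rho=G^n_\mu$ for infinitely many $n$.
\label{thm:bounded}
\end{theorem}

To prove the theorem we need some consequences of~\eqref{eq:qm} and two lemmas. Write $\imath=\imath_\mu$. Let $u_1,\dots,u_k$ be admissible strings of length $m$, and let $n\ge k(m+\tau)$. Join them using the second bound in~\eqref{eq:qm}, and then append most likely next letters. This gives a string $x$ of length $n$ with
\begin{equation}
\imath(x)\le\sum_l\imath(u_l)+k\log C+(n-km)\log K .
\label{eq:glue}
\end{equation}
At most $(\tau+1)^k$ tuples give the same $x$.

Let $a_m=\min_{|x|=m}\imath(x)$. By the first bound in~\eqref{eq:qm} and Fekete's lemma, the limits $t_*=\lim a_m/m$ and $\Lambda(\alpha)=\lim\frac1m\log Z_m(\alpha)$ exist, and
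\begin{equation}
a_m\le mt_*+\log C,\qquad \log Z_m(\alpha)+\alpha\log C\ge m\Lambda(\alpha),\qquad\Lambda(\alpha)\ge-\alpha t_* .
\label{eq:fekete}
\end{equation}
For $t\in(t_*,\infty]$ put $S(t)=\inf_{\alpha\ge0}\{\Lambda(\alpha)+\alpha t\}$, with $0\cdot\infty=0$. The first lemma is a one-sided form of the usual Legendre formula for counting strings (compare~\cite{fenglau}).

\begin{lemma}
For $\chi\in(t_*,\infty]$ and $\epsilon>0$ there is $t<\chi$ such that, for all large $n$, at least $e^{n(S(\chi)-\epsilon)}$ strings of length $n$ satisfy $\imath(x)\le nt$. Moreover, the infimum defining $S(\chi)$ is attained.
\label{lem:count}
\end{lemma}
\begin{IEEEproof}
Let $\chi<\infty$. The function $S$ is finite and concave on $(t_*,\infty)$, so there is $t'\in(t_*,\chi)$ with $S(t')>S(\chi)-\epsilon/2$. Put $b=mt'+\log C>a_m$. By Cram\'er's theorem~\cite[Theorem~2.2.3]{dz} and~\eqref{eq:fekete}, the number of $k$-tuples with $\sum_l\imath(u_l)\le kb$ is
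\[
\exp\Big(k\inf_{\alpha\ge0}\{\log Z_m(\alpha)+\alpha b\}+o(k)\Big)\ge e^{kmS(t')+o(k)} .
\]
Take $k=\lfloor n/(m+\tau)\rfloor$ in~\eqref{eq:glue}. For large $n$ we get at least $e^{n(S(t')-O(1/m))}$ strings with information at most $n(t'+O(1/m))$, so a large fixed $m$ suffices. For $\chi=\infty$, use all $Z_m(0)^k\ge e^{km\Lambda(0)}$ tuples instead.

The case $\chi=\infty$ gives $\Lambda(0)\ge\Lambda(\alpha)\ge\Lambda(0)-\epsilon-\alpha t$, so the convex function $\Lambda$ is continuous on $[0,\infty)$. Since $\Lambda(\alpha)+\alpha\chi\ge\alpha(\chi-t_*)$, the infimum is attained.
\end{IEEEproof}

By Kingman's subadditive ergodic theorem, $\imath(X^n)/n$ converges $\rho$-almost surely to
\[
\chi(\rho):=\lim_n\frac1n\E_\rho\,\imath(X^n)\in[t_*,\infty].
\]

\begin{lemma}
Under the assumptions of Theorem~\ref{thm:bounded}, $\chi(\rho)>t_*$.
\label{lem:interior}
\end{lemma}
\begin{IEEEproof}
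Apply~\eqref{eq:glue} to $k$ copies of a most likely string of length $m$, with $n=k(m+\tau)$, and let $k\to\infty$. This gives $a_m\ge mt_*-c_0$, where $c_0=\log C+\tau\log K$. As $\mu$ is not flat, some admissible $z$ has $\imath(z)\ge|z|t_*+c_0+2\log C+1$. If $x$ contains $k$ disjoint copies of $z$, then cutting it at their ends and using~\eqref{eq:qm} gives $\imath(x)\ge|x|t_*+k-c_0$. The ergodic theorem now yields $\chi(\rho)\ge t_*+\rho(z)/|z|$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:bounded}]
Let $\chi=\chi(\rho)$. With $\rho$-probability tending to one, $X^n$ is less likely under $\mu$ than all the strings counted in Lemma~\ref{lem:count}. Hence $\liminf\frac1n\E_\rho\log G^n_\mu\ge S(\chi)$. On the other hand, $G^n_\mu\le1/T(\mu^n,\alpha)$ for every $\alpha\ge0$. Therefore $\frac1n\E_\rho\log G^n_\mu\to S(\chi)$.

Since $G^n_\rho\le1/\rho^n$ and $\sum_x1/G^n_\rho(x)\le1+n\log K$, the quantity $\E_\rho\log G_\rho^n$ is within $\log(1+n\log K)$ of the entropy of $\rho^n$. So the left side of~\eqref{eq:rate} is $S(\chi)-H(\rho)$. The inner limit on the right side is $\Lambda(\alpha)+\alpha\chi-H(\rho)$, which proves~\eqref{eq:rate}.

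By~\eqref{eq:rate} and Lemma~\ref{lem:feng}, (a) implies (c). Lemma~\ref{lem:upper} with $R=1$ shows that (c) implies (b), and (b) clearly implies (a). Two different orders in (c) would make $\mu$ flat, and $\alpha=0$ makes $\rho$ flat.
\end{IEEEproof}

In the setting of~\cite{bccdm}, no assumption on the second source is needed beyond stationarity.

\begin{corollary}
Let $\mu$ be memoryless, with positive probabilities and a unique most likely letter, and let $T(\mu,\infty)$ emit only that letter. A source $\rho$ satisfies $\liminf_n\Delta^n(\rho\|\mu)/n=0$ if and only if it is a mixture of the sources $T(\mu,\alpha)$, $\alpha\in[0,\infty]$. In that case $\Delta^n(\rho\|\mu)=0$ for all $n$.
\end{corollary}
\begin{IEEEproof}
An ergodic $\nu\ne T(\mu,\infty)$ has $\chi(\nu)>t_*$, so the preceding proof applies to it. Thus every ergodic $\nu$ has $\liminf\frac1n\E_\nu\log G^n_\mu\ge H(\nu)$, with equality only if $\nu$ is one of the listed sources. Both $H(\rho)$ and $\E_\rho\log G^n_\mu$ are averages over the ergodic components of $\rho$. By Fatou's lemma, the condition forces equality for almost every component. Conversely, every such mixture is non-increasing along $G^n_\mu$.
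\end{IEEEproof}

\section{Equivalent Order Class of a Hidden Markov Source}
\label{sec:hmm}

Theorem~\ref{thm:bounded} leaves a one-parameter family of candidates $\mu_\alpha$ for sharing the guesswork of $\mu$. We now decide which of them have vanishing cost.

\begin{theorem}
Let $\mu$ be a non-lattice hidden Markov source, and let $\rho$ be a non-flat ergodic source with the same admissible strings. Then
\[
\Delta^n(\rho\|\mu)\to0\quad\Longleftrightarrow\quad D(\rho^n\|T(\mu^n,\alpha))\to0\ \text{ for some }\alpha>0 .
\]
\label{thm:vanish}
\end{theorem}

Neither side is divided by $n$. The idea is to alter the middle of a string so that its matrix is multiplied by almost exactly a prescribed scalar. Any variation in the ratio $\rho^n/T(\mu^n,\alpha)$ then produces many pairs of strings that the two sources order differently. Two lemmas make this possible.

Let $\mc S$ be the closure of $\{cM_w:c>0,\ |w|\ge1\}$, and let $\mc P$ be the closure of $\{(cM_u,cM_v):c>0,\ |u|=|v|\ge1\}$. Both sets are closed under products and positive scaling. Put $N=s!$, and write $r(B)$ for the spectral radius of a matrix $B$.

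\begin{lemma}
There is a nonzero $E\in\mc S$ with $E^2=E$ such that every nonzero $B\in E\mc SE$ satisfies $r(B)>0$ and $B^N=r(B)^NE$. If $\mu$ is non-lattice, then $(E,e^tE)\in\mc P$ for every real $t$.
\label{lem:semigroup}
\end{lemma}
\begin{IEEEproof}
Let $B$ be nonnegative with $r(B)>0$, and put $\hat B=(B/r(B))^N$. By Perron--Frobenius theory, $1$ is the only eigenvalue of $\hat B$ of modulus one. Hence $\hat B^k$ is a matrix polynomial in $k$ plus $o(1)$. Its trace has a positive limit, and therefore so does one of its diagonal entries.

Let $m$ be the least rank of a nonzero element of $\mc S$, and suppose also that $B\in\mc S$ has rank $m$. Let $d$ be the degree of the polynomial. Its leading coefficient $L=\lim k^{-d}\hat B^k$ lies in $\mc S$, and its rank is the number of Jordan blocks of $\hat B$ of size $d+1$ at the eigenvalue $1$. Thus $m\le\operatorname{rank}L\le m/(d+1)$. So $d=0$, these blocks account for the whole rank of $\hat B$, and $\hat B$ is idempotent.

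By irreducibility, an element of rank $m$ can be multiplied by some $M_w$ to give a matrix $B$ with a positive diagonal entry. Let $E=\hat B$ and $\mc G=E\mc SE\setminus\{0\}$. Every $B\in\mc G$ has rank $m$ and so acts invertibly on the range of $E$. Hence $r(B)>0$, and the idempotent $\hat B$ equals $E$. Also $r(B)^m$ is the absolute determinant of this action, so $r$ is multiplicative on $\mc G$.

The set $\Gamma=\{t:(E,e^tE)\in\mc P\}$ is a closed subgroup of $\mathbb R$. Taking $N$th powers shows that
\begin{equation}
(B,B')\in\mc P,\quad B,B'\in\mc G\quad\Longrightarrow\quad N\log\frac{r(B')}{r(B)}\in\Gamma .
\label{eq:gamma}
\end{equation}
Let $|u|=|v|$ and $r(u)r(v)>0$. By the first paragraph and irreducibility, there are strings $y,y'$ such that $U_k=EM_yM_u^{Nk}M_{y'}E$ has norm at least a constant times $r(u)^{Nk}$ for large $k$. Then $U_k=k^{j}r(u)^{Nk}(L'+o(1))$ for some integer $j\ge0$ and some $L'\in\mc G$. Therefore $r(U_{k+1})/r(U_k)\to r(u)^N$. Define $V_k$ from $v$ in the same way. Approximating every factor $E$ with the same string shows that $(U_{k+1}V_k,U_kV_{k+1})\in\mc P$. Apply~\eqref{eq:gamma} and let $k\to\infty$ to get $N^2\log(r(v)/r(u))\in\Gamma$. If $\Gamma\ne\mathbb R$, then $\Gamma$ is discrete and $\mu$ is lattice.
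\end{IEEEproof}

\begin{lemma}
Let $\alpha>0$. Let $\mc O$ be a relatively open set of nonzero nonnegative matrices that contains $E$ and is invariant under positive scaling. Then $\limsup_k\mu_\alpha^k\{w:M_w\in\mc O\}>0$.
\label{lem:return}
\end{lemma}
\begin{IEEEproof}
Let $A\in\mc S$ with $\|A\|=1$. By irreducibility, $B=EM_uAM_vE\ne0$ for some $u,v$. The matrix $B^N\in\mc O$ has the form $LAL'$ with $L,L'\in\mc S$. Hence $M_yAM_{y'}\in\mc O$ for some strings $y,y'$. By compactness there are finitely many pairs $(y,y')$ and a constant $c>0$ such that, for every such $A$, one pair gives $M_yAM_{y'}\in\mc O$ and $\|M_yAM_{y'}\|\ge c$.

Apply this to $A=M_w/\|M_w\|$ for admissible $w$. Lemma~\ref{lem:phi} gives $\mu_\alpha(ywy')\ge c'\mu_\alpha(w)$ for a constant $c'>0$. At each length, one of the finitely many pairs serves a set of strings $w$ whose probability is bounded below.
\end{IEEEproof}

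\begin{IEEEproof}[Proof of Theorem~\ref{thm:vanish}]
If the relative entropy tends to zero, then $\rho^n\asymp T(\mu^n,\alpha)$ by Lemma~\ref{lem:feng}. Pinsker's inequality and Lemma~\ref{lem:upper} give $\limsup_n\Delta^n(\rho\|\mu)=O(1/R)$ for every $R$, so the cost tends to zero.

Conversely, suppose that the cost tends to zero. A flat hidden Markov source is lattice, so Theorem~\ref{thm:bounded} applies and $\rho=\mu_\alpha$ with $\alpha>0$. For nonzero $A\ge0$ define $\psi(A)=\Phi(A)/(\pi A\one)^\alpha$. This function is continuous, scale invariant, and $\asymp1$. By Lemma~\ref{lem:phi}, for admissible $x$ of length $n$,
\begin{equation}
\frac{\rho(x)}{T(\mu^n,\alpha)(x)}=\lambda^{-n}Z_n(\alpha)\,\psi(M_x).
\label{eq:ratio}
\end{equation}

\emph{Step 1: if $A=M_{x'}EM_{x''}$ and $B=M_{y'}EM_{y''}$ are nonzero and $|x'x''|=|y'y''|$, then $\psi(A)=\psi(B)$.} Suppose that $\psi(A)<\psi(B)$. For $t$ slightly below $\log(\pi A\one/\pi B\one)$ we have $\pi A\one>e^t\pi B\one$ and $\Phi(A)<\Phi(e^tB)$. By Lemma~\ref{lem:semigroup} and $E^2=E$, there are strings $u,v$ of equal length and $\epsilon>0$ such that
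\[
\pi M_{x'u}WM_{x''}\one>\pi M_{y'v}WM_{y''}\one,\qquad
\Phi(M_{y'v}WM_{y''})-\Phi(M_{x'u}WM_{x''})>\epsilon\Phi(W)
\]
hold for $W=E$. The matrices $W\ge0$ satisfying both inequalities form a set $\mc O$ as in Lemma~\ref{lem:return}. Put $l=|x'ux''|$. If $M_w\in\mc O$, then $x'uwx''$ precedes $y'vwy''$ in the ordering of $\mu$, while
\[
\rho(y'vwy'')-\rho(x'uwx'')>\epsilon\lambda^{-l}\rho(w).
\]
Lemma~\ref{lem:lower} gives $\epsilon\lambda^{-l}\rho^k\{w:M_w\in\mc O\}\le\sqrt{8\Delta^{k+l}(\rho\|\mu)}\to0$. This contradicts Lemma~\ref{lem:return}.

\emph{Step 2: typical strings are nearly of this form.} Fix $\eta\in(0,1/2)$ and choose an admissible string $z$ such that $M_z/\|M_z\|$ is within $\eta^2$ of $E/\|E\|$. Call an occurrence $x=x'zx''$ \emph{good} if
\[
\|M_x\|\ge\eta\,\|M_{x'}\|\,\|M_z\|\,\|M_{x''}\| .
\]
If it is not good, Lemma~\ref{lem:phi} gives $\rho(x)\le C_1\eta^\alpha\rho(x')\rho(z)\rho(x'')$, with $C_1$ independent of $\eta$ and $z$. So the expected number of occurrences in $X^n$ that are not good is at most $C_1\eta^\alpha n\rho(z)$. By ergodicity, $X^n$ has at least $n\rho(z)/2$ occurrences with probability tending to one. By Markov's inequality, it has a good one with probability at least $1-2C_1\eta^\alpha-o(1)$.

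At a good occurrence, $M_x$ is within $\eta\|M_x\|$ of a multiple of $M_{x'}EM_{x''}$. By Step~1, $\psi(M_x)$ is then within $\omega(\eta)$ of a number that depends only on $n-|z|$. Here $\omega(\eta)\to0$ as $\eta\to0$, by uniform continuity of $\psi$ on matrices of norm one. Hence the variance of $\psi(M_{X^n})$ tends to zero.

By~\eqref{eq:ratio}, $T(\mu^n,\alpha)(X^n)/\rho(X^n)$ is bounded away from $0$ and $\infty$, has mean one, and has variance tending to zero. Its expected logarithm therefore tends to zero.
\end{IEEEproof}

For Markov chains the conclusion of~\cite{bccdm} holds with no error term.

\begin{corollary}
In Theorem~\ref{thm:vanish}, let $\mu$ be a first-order Markov chain. Then the following are equivalent: the cost tends to zero; the two sources have the same optimal orderings at every length; there is $\alpha>0$ with $\rho^n=T(\mu^n,\alpha)$ for every $n$.
\label{cor:markov}
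\end{corollary}
\begin{IEEEproof}
It suffices to show that $D(\rho^n\|T(\mu^n,\alpha))\to0$ implies equality for all $n$. This step does not use the non-lattice condition. Let $P$ be the transition matrix. Let $\lambda,l,v$ be the Perron root and the left and right Perron vectors of $(P_{ab}^\alpha)$, with $lv=1$. By Lemma~\ref{lem:feng},
\[
\rho(x)=\mu_\alpha(x)=\lambda^{1-n}\,l_{x_1}P_{x_1x_2}^\alpha\cdots P_{x_{n-1}x_n}^\alpha v_{x_n}.
\]
So $\rho(x)/T(\mu^n,\alpha)(x)=c_nf(x_1,x_n)$ for a fixed function $f$. Let $x,y$ be admissible of length $n$, and let $d$ be the period of the chain. Their pairs of end letters have $\rho$-probability bounded below at the lengths $n+kd$, as $k\to\infty$. Since the ratio tends to one in probability, $f(x_1,x_n)=f(y_1,y_n)$. Thus the ratio is constant at length $n$, and so equals one.
\end{IEEEproof}

Consistency of the tilts at lengths one and two forces $\sum_bP_{ab}^\alpha$ to be independent of $a$. For instance, the chain $S_3^M$ of~\cite{bccdm} has diagonal entries $0.7,0.3,0.1$, so it is non-lattice. Its row $(0.7,0.1,0.2)$ strictly majorizes its row $(0.2,0.3,0.5)$, so only $\alpha=1$ is possible. The next corollary shows that such uniqueness is the rule.

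\begin{corollary}
For the following sources $\mu$, the only non-flat ergodic $\rho$ with the same admissible strings and $\Delta^n(\rho\|\mu)\to0$ is $\mu$ itself:
\begin{itemize}
\item[(a)] every non-lattice hidden Markov source on a binary alphabet;
\item[(b)] for any $K,s\ge2$, the source given by Lebesgue almost every choice of $(M_a)$ with stochastic sum.
\end{itemize}
\label{cor:unique}
\end{corollary}
\begin{IEEEproof}
For non-lattice $\mu$, Theorem~\ref{thm:vanish} gives $\rho=\mu_\alpha$, and we must exclude $\alpha\ne1$. Put $c_n=Z_n(\alpha)/Z_{n+1}(\alpha)\asymp1$. Convergence in total variation at lengths $n$ and $n+1$ gives
\begin{equation}
\E_\rho\sum_a\big|\rho(a|X^n)-c_n\mu(a|X^n)^\alpha\big|\to0 .
\label{eq:pred}
\end{equation}

(a) By~\eqref{eq:pred}, $\sum_a\rho(a|X^n)^{1/\alpha}-c_n^{1/\alpha}\to0$ in probability. Let $X^-$ denote the infinite past. Stationarity and martingale convergence show that $\sum_a\rho(a|X^-)^{1/\alpha}$ is almost surely constant. If $\alpha\ne1$, the two conditional probabilities are therefore $q$ and $1-q$, in some order, for a fixed $q\le1/2$. For $|u|=|v|$, the ratio $\rho(v|X^-)/\rho(u|X^-)$, where defined, is then $0$, $1$, or an integer power of $q/(1-q)$. Choose $t$ so that $e^{\alpha t}$ has distance $\epsilon>0$ from these values. Then
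\[
\lim_n\sum_{|x|=n}|\rho(xv)-e^{\alpha t}\rho(xu)|=\E_\rho\big|\rho(v|X^-)-e^{\alpha t}\rho(u|X^-)\big|\ge\epsilon\rho(u).
\]
Lemma~\ref{lem:semigroup} provides admissible $u,v$ with $\|M_v-e^tM_u\|/\|M_u\|$ arbitrarily small. Homogeneity of $\Phi$ and its uniform continuity on bounded sets then give $|\rho(xv)-e^{\alpha t}\rho(xu)|\le\frac\epsilon2\rho(x)\rho(u)$ for all $x$. This is a contradiction.

(b) Label the letters $1,\dots,K$. We may assume that all entries are positive, so Perron roots and vectors are analytic in the parameters. For a lattice source, $\log(r(1)/r(2))$ and $\log(r(12)/(r(1)r(2)))$ are rationally dependent. No nontrivial integer combination of these two functions vanishes identically. Indeed, the second vanishes on memoryless sources while the first need not, and the second is nonzero for suitable rank-one $M_1,M_2$. So almost every source is non-lattice, and (a) settles $K=2$.

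Let $K\ge3$. Put $e_a=M_a\one$, let $l_b$ be the left Perron probability vector of $M_b$, and let $f_b(\alpha)=\sum_a(l_be_a)^\alpha$. By~\eqref{eq:pred}, $\sum_a\mu(a|X^n)^\alpha-1/c_n\to0$ in probability. With probability $\rho(b^k)>0$ the string $X^n$ ends in $b^k$, and for large $k$ this sum is then uniformly close to $f_b(\alpha)$. Hence $f_1(\alpha)=f_2(\alpha)=f_3(\alpha)$.

Fix the vectors $e_a$, with $e_1$ nonconstant. The matrices $M_b$ now vary independently, and $f_b(\alpha)$ is an analytic function of $M_b$ alone. For positive $\alpha\ne1$ it is nonconstant. To see this, note that $M_b=e_bl$ has $l_b=l$ for every positive probability vector $l$, and that $t\mapsto t^\alpha$ is strictly convex or concave. For almost every $M_1,M_2$ we thus have $f_1(2)\ne f_2(2)$, so $f_1-f_2$ has countably many positive zeros. For almost every $M_3$, the function $f_3$ differs from $f_1$ at all of these zeros other than $1$. Fubini's theorem completes the proof.
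\end{IEEEproof}

We close the section with two examples. The first shows that the constant factor in Theorem~\ref{thm:bounded}(c) cannot be replaced by $1+o(1)$, even for sources with identical guesswork, and that Theorem~\ref{thm:vanish} can fail for lattice sources.

\begin{example}
For $0<\epsilon\le1/3$, the matrix $\left(\begin{smallmatrix}1&\epsilon\\ \epsilon&\epsilon\end{smallmatrix}\right)$ has Perron vector $(1,\epsilon\beta)$, where $\beta=(1+\epsilon\beta)/(1+\epsilon^2\beta)$. Hence $1<\beta<1/(1-\epsilon)$. The associated stationary Markov chain on $\{0,1\}$ gives $x\in\X^n$ a probability proportional to
\[
\epsilon^{k(x)}\beta^{x_1+x_n},\qquad k(x)=x_1+x_n+\#\{i:x_ix_{i+1}\ne00\}.
\]
Since $\beta^2<1/\epsilon$, all these chains sort strings by increasing $k(x)$ and then by decreasing $x_1+x_n$. So they have identical guesswork. Comparing $000$, $010$, and $100$ shows that an exact tilt preserves $\log\beta/\log(1/\epsilon)$. This quantity is positive and tends to zero with $\epsilon$. For two chains where it differs, the proof of Corollary~\ref{cor:markov} shows that $D(\rho^n\|T(\mu^n,\alpha))\not\to0$ for every $\alpha>0$.
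\label{ex:lattice}
\end{example}

The second example shows that the convergence in Theorem~\ref{thm:vanish} cannot be replaced by equality, even for sources with identical guesswork. It also shows that Corollary~\ref{cor:unique}(a) fails on three letters. It uses the classical fact that Legendre polynomials are spherical functions of the hyperbolic plane.

\begin{example}
For $a\in\{0,1,2\}$ and $c>1$, let $n_a=(\cos\frac{2\pi a}3,\sin\frac{2\pi a}3)^\top$ and
\[
B_a=\begin{pmatrix}c&\sqrt{c^2-1}\,n_a^\top\\ \sqrt{c^2-1}\,n_a&I_2+(c-1)n_an_a^\top\end{pmatrix}.
\]
These symmetric matrices are Lorentz boosts. So the first row of $B_{x_1}\cdots B_{x_n}$ has the form $(y,w)$, with $y=y(x)\ge1$ and $|w|^2=y^2-1$. Define
\[
\mu(x)=\frac{y(x)}{(3c)^n},\qquad\rho(x)=\frac{(3y(x)^2-1)/2}{(3(3c^2-1)/2)^n}.
\]
We have $y(xa)=cy+\sqrt{c^2-1}\,wn_a$, $\sum_an_a=0$, and $\sum_an_an_a^\top=\frac32I_2$. Therefore
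\[
\sum_ay(xa)=3cy,\qquad\sum_a(3y(xa)^2-1)=\tfrac32(3c^2-1)(3y^2-1).
\]
Since $y$ is invariant under reversal, both formulas define stationary sources. Both increase strictly with $y$, so the sources have identical guesswork.

Let $W$ be the matrix with rows $(1,\frac32n_b^\top)$, and put $M_a=WB_aW^{-1}/(3c)$. Then $\mu(x)=\pi M_x\one$ with $\pi$ uniform. As $c\to\infty$, we have $B_a/c\to v_av_a^\top$ with $v_a^\top=(1,n_a^\top)$. The entries of $Wv_a$ are $\frac52,\frac14,\frac14$ and those of $v_a^\top W^{-1}$ are $\frac79,\frac19,\frac19$, in some order. So for large $c$ the source $\mu$ is hidden Markov with positive matrices, and $\rho=\mu_2$ by Lemma~\ref{lem:feng}. The ratios $\mu(x000):\mu(x001):\mu(x010)$ tend to $16:4:1$ uniformly in $x$. Thus, for large $c$, the function $y$ takes at least three values at every length $n\ge3$. As $\log(3y^2-1)$ is strictly concave in $\log y$, the law $\rho^n$ is not a tilt of $\mu^n$ for any $n\ge3$.

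Finally, $\mu$ is non-lattice. The eigenvalues of $B_0$ are $\xi^{\pm1},1$ with $\xi>1$, and those of $B_0^kB_1$ have the form $R_k^{\pm1},1$ with $|R_k|\ge1$. Computing the trace in an orthonormal eigenbasis of $B_0$ gives $R_k=b\,\xi^k+\frac34(c-1)+o(1)$ with $b>0$. So $r(0^k1)/r(0^{k+1})$ has a positive limit but is not eventually constant.
\label{ex:boost}
\end{example}

\section{Order Equivalence Without a Tilt}
\label{sec:counter}

In Theorem~\ref{thm:bounded} only one of the two sources has any structure. One would like to assume ergodicity alone for both. The following theorem rules this out.

\begin{theorem}
On an alphabet of $50$ letters there are mixing sources $\mu$ and $\rho$, for which every string is admissible, such that
\[
\mu(x)>\mu(y)\iff\rho(x)>\rho(y)\qquad\text{whenever }|x|=|y|,
\]
and yet
\[
\limsup_{n\to\infty}\ \frac1n\inf_{\alpha\ge0}D(\rho^n\|T(\mu^n,\alpha))>0 .
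\]
\label{thm:counter}
\end{theorem}

We build an integer score $I(x)$ and a family of sources whose probabilities increase with the score. For one of them, the information is far from affine in the score. The sources come from positive harmonic functions on a weighted Pascal triangle, by a Doob transform. This is a familiar device (see, e.g.,~\cite{gnedin}). The work here lies in making the resulting processes stationary and mixing, which takes four lemmas.

Let $K=50$. Put $g(j)=2$ for $0\le j<8$, and $g(j)=2^{l-2}$ for $2^l\le j<2^{l+1}$ and $l\ge3$. For a \emph{site} $(i,j)\in\mathbb Z_{\ge0}^2$ define
\[
A(i,j)=\begin{cases}2,&i<g(j),\\1,&i\ge g(j).\end{cases}
\]
This function is non-increasing in $i$ and non-decreasing in $j$. A site is \emph{critical} if $A$ changes on moving to $(i+1,j)$ or to $(i,j+1)$. A critical site has $g(j)-1\le i<g(j+1)$, and hence
\begin{equation}
j/16<i<3+j/4 .
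\label{eq:critical}
\end{equation}
The cone $\mc C=\{i\le j/16\}$ is closed under addition, contains no critical site, and has $A=2$ throughout.

\begin{lemma}
There is an integer function $I$ on strings, zero on the empty string, with the following properties. Put $J(x)=|x|-I(x)$ and $z(x)=(I(x),J(x))$.
\begin{itemize}
\item[(a)] Each of $I(xa)-I(x)$ and $I(ax)-I(x)$ equals $1$ for exactly $A(z(x))$ letters $a$, and $0$ for the others.
\item[(b)] For letters $a,b$, the difference $I(awb)-I(aw)-I(wb)+I(w)$ lies in $\{0,\pm1\}$, and it is zero unless $z(w)$ is critical.
\end{itemize}
\label{lem:score}
\end{lemma}
\begin{IEEEproof}
Give score $1$ to two letters and $0$ to the rest. Suppose that $I$ is defined up to length $n+1$ and that (a) holds for $|x|\le n$. For $|w|=n$, let $L$ and $R$ be the sets of letters that raise the score of $w$ on the left and on the right. They have equal size, so some permutation $\sigma$ of $\X$ maps $L$ onto $R$. Define
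\[
I(awb)=I(aw)+I(wb)-I(w)+1_{\{b=\sigma(a)\}}\big(A(z(aw))-A(z(w))\big).
\]
This gives (b). If $a\in L$, the last bracket is $0$ or $-1$, and $\sigma(a)\in R$. If $a\notin L$, it is $0$ or $1$, and $\sigma(a)\notin R$. So $I(awb)-I(aw)\in\{0,1\}$, and its sum over $b$ is $A(z(aw))$. Since $z(aw)=z(wb)$ when $b=\sigma(a)$, the same argument applies to the left extensions of $wb$.
\end{IEEEproof}

Fix $\delta\in(0,10^{-3})$, to be chosen later, and put $\varepsilon=16^{-1/\delta}$. We use two types of parameters $(A_0,\theta)$:
\[
\text{type 1: }A_0=1,\ \theta=1-\varepsilon;\qquad\quad\text{type 2: }A_0=2,\ \tfrac1{25}<\theta<\tfrac1{17}.
\]
In both cases set $p=\theta/A_0$ and $q=(1-\theta)/(K-A_0)$, so that $p>q$. Let $(\zeta_n)$ be the random walk that takes the horizontal step $(1,0)$ with probability $\theta$ and the vertical step $(0,1)$ otherwise. Give a step from $z$ the weight $A(z)/A_0$ if it is horizontal and $(K-A(z))/(K-A_0)$ if it is vertical. Let $\Pi_n$ be the product of the first $n$ weights. By the law of large numbers the walk eventually stays where $A=A_0$, so $\Pi_n$ is eventually equal to some $\Pi>0$. Put $h(z)=\E_z\Pi$ for the walk started at $z$.

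\begin{lemma}
For both types, $\Pi_n\to\Pi$ in $L^1$.
\begin{itemize}
\item[(a)] For type 2, $h\le1$ everywhere and $h\ge\kappa$ on $\mc C$, where $\kappa>0$ is the probability that the walk from the origin never leaves $\mc C$.
\item[(b)] For type 1, $h\ge1$ everywhere, and $h(i,j)\ge(2p)^{g(j)-i}$ for $i\le g(j)$. If in addition $2^{k-1}\le j\le(1-\delta)2^k$ for some $k\ge4$, then $h(i,j)\le2^{g(j)-i+1}$.
\end{itemize}
\label{lem:h}
\end{lemma}
\begin{IEEEproof}
The mean weight of a step from $z$ is $1+(A(z)-A_0)(p-q)$.

For type 2, let $N_n$ count the steps from sites with $A=1$ among the first $n$. Then $\Pi_n(1-p+q)^{-N_n}$ is a martingale with mean one, and $\Pi_n\le2^{N_n}$. Hence $\E_z\Pi_n\le1$ and $\E_z[\Pi_n;\Pi_n>2^m]\le(1-p+q)^m$, which gives uniform integrability. If the walk stays in $\mc C$, then $\Pi=1$. Finally, $\kappa>0$ because $j/16-i$ has positive drift.

For type 1, start at $(i,j)$, and let $R$ be the total number of horizontal steps from sites with $A=2$. Then $\Pi_n$ is a submartingale bounded by $2^R$. For $l\ge3$ with $2^l>j$, let $\mc B_l$ be the event that the walk visits a site with $A=2$ and height in $[2^l,2^{l+1})$. This requires $2^l-j$ vertical steps among the first $2^{l+1}$ steps, so $\mc B_l$ has probability at most $4^{2^l}\varepsilon^{2^l-j}$. Almost surely only finitely many of these events occur. If the last is $\mc B_l$, then $R\le2^{l-2}$. If none occurs, then $R\le(g(j)-i)_+$. Thus
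\[
\E_{(i,j)}2^R\le2^{(g(j)-i)_+}+\sum_{l\ge3,\ 2^l>j}8^{2^l}\varepsilon^{2^l-j}<\infty .
\]
This gives convergence in $L^1$ and $h\ge1$. If $2^{k-1}\le j\le(1-\delta)2^k$, every term has $2^l-j\ge\delta2^l$, so the sum is at most $\sum_l2^{-2^l}\le1$. For the lower bound, restrict to walks that begin with $g(j)-i$ horizontal steps, and use $h\ge1$.
\end{IEEEproof}

Now define
\[
F(i,j)=p^iq^jh(i,j),\qquad\nu(x)=\frac{F(z(x))}{F(0,0)}>0 .
\]

\begin{lemma}
For both types, $\nu$ is a stationary source, and at each length $\nu(x)$ is a strictly increasing function of $I(x)$. Almost surely $I(X_1^n)/n\to\theta$ and $h(z(X_1^n))\to1$, and the same holds for $X_{-n}^{-1}$. The entropy rate is $H_\theta=-\theta\log p-(1-\theta)\log q$.
\label{lem:source}
\end{lemma}
\begin{IEEEproof}
Conditioning on the first step of the walk gives
\begin{equation}
F(i,j)=A(i,j)F(i+1,j)+(K-A(i,j))F(i,j+1).
\label{eq:harmonic}
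\end{equation}
By Lemma~\ref{lem:score}(a), $\sum_a\nu(xa)=\sum_a\nu(ax)=\nu(x)$, so $\nu$ is a stationary source. Counting the strings that follow a given path shows that $(z(X_1^m))_{m\le n}$ has density $\Pi_nh(\zeta_n)/h(0,0)$ with respect to the walk from the origin. Since $\Pi_nh(\zeta_n)=\E[\Pi\mid\zeta_0,\dots,\zeta_n]$, the infinite path has density $\Pi/h(0,0)$. Martingale convergence also gives $h(\zeta_n)\to1$, from any starting site. The almost sure statements and the entropy rate follow. Leftward extensions are treated in the same way.

For a solution of~\eqref{eq:harmonic}, the differences $d(i,j)=F(i+1,j)-F(i,j+1)$ satisfy
\[
d(i,j)=A(i+1,j)\,d(i+1,j)+(K-A(i,j+1))\,d(i,j+1).
\]
The function $p^iq^j\E_{(i,j)}\Pi_{m-i-j}$ solves~\eqref{eq:harmonic} for $i+j<m$ and equals $p^iq^j$ for $i+j=m$. Its differences are positive by backward induction. Letting $m\to\infty$ gives $d\ge0$ for $F$. If $d(z)=0$, then $d$ vanishes at every site reachable from $z$, so $F(\zeta_n)=K^{-n}F(z)$ along the walk from $z$. But $F(\zeta_n)=e^{-nH_\theta+o(n)}$ almost surely, and $H_\theta<\log K$. Hence $d>0$.
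\end{IEEEproof}

\begin{lemma}
For both types, $\nu$ is mixing.
\label{lem:mixing}
\end{lemma}
\begin{IEEEproof}
Write $u_s=X_{-s}^{-1}$ and $v_t=X_0^{t-1}$. Let $\tilde\nu$ be the law under which past and future are independent, each with its law under $\nu$. By martingale convergence, the absolutely continuous part of $\nu$ with respect to $\tilde\nu$ has density
\[
f=\lim_n\frac{\nu(u_nv_n)}{\nu(u_n)\nu(v_n)}
=\lim_n\Big(\frac pq\Big)^{I(u_nv_n)-I(u_n)-I(v_n)}\frac{h(z(u_nv_n))\,h(0,0)}{h(z(u_n))\,h(z(v_n))}.
\]
The exponent is the sum of the differences in Lemma~\ref{lem:score}(b) over the strings $u_sv_t$ with $1\le s,t\le n$. We find an event $U$ of the past and an event $V$ of the future such that $f>0$ $\tilde\nu$-almost surely on $U\cap V$, and such that $\nu(U\mid\text{future})$ and $\nu(V\mid\text{past})$ are bounded away from zero.

For type 1, take both events to be certain. Almost surely $I(u_sv_t)\ge\max\{I(u_s),I(v_t)\}\ge(s+t)/3$ once $s+t$ is large. By~\eqref{eq:critical}, only finitely many of the differences are nonzero. Lemmas~\ref{lem:h} and~\ref{lem:source} then give $f>0$.

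For type 2, let $U$ be the event that all $z(u_s)$ lie in $\mc C$, and let $V$ be the event that all $z(v_t)$ do. On $U\cap V$, induction on $s+t$ using Lemma~\ref{lem:score}(b) gives $z(u_sv_t)=z(u_s)+z(v_t)\in\mc C$. Hence $f\ge\kappa^2$ there. Next, $\nu(a|u_n)\le p/h(z(u_n))\to p$, so every letter has conditional probability at most $p$ given the entire past. At most two letters raise $I(v_t)$. Given the past, the increments of $I(v_t)$ can therefore be coupled below independent Bernoulli$(\theta)$ variables. This gives $\nu(V\mid\text{past})\ge\kappa$, and the bound for $U$ is symmetric.

Suppose that an event $Y^-$ of the past and an event $Y^+$ of the future agree $\nu$-almost surely and have probability in $(0,1)$. Then $Y^-\cap U$ and $V\setminus Y^+$ have positive probability. Integrating $f$ over their intersection with respect to $\tilde\nu$ gives $\nu(Y^-\setminus Y^+)>0$, a contradiction. Thus the past and the future share only trivial events. In particular, $\nu$ is ergodic. The two one-sided tail $\sigma$-fields of a stationary finite-alphabet process agree up to null sets~\cite{rokhlin}. Hence they are trivial, and $\nu$ is mixing.
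\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:counter}]
Let $\mu$ be the source of type 1, and let $p,q$ now denote its parameters. Let $\rho=\rho_0$ and $\rho_\pm$ be the sources of type 2 with $\theta_0=1/20$ and $\theta_\pm=\theta_0\pm3\delta$. By Lemmas~\ref{lem:source} and~\ref{lem:mixing}, they are all mixing and order strings identically.

Take $n=\lfloor(1-2\delta)2^k/(1-\theta_0)\rfloor$ and let $k\to\infty$. Then $2^{k-3}/n\to\gamma\in(\frac1{10},\frac18)$. Under each of the three type-2 sources, $I\le J/16\le g(J)$ with probability tending to one, where $I$ and $J$ are evaluated at $X^n$. The ratio $J/2^k$ tends to $1-2\delta$ under $\rho_0$, to a point of $(\frac12,1)$ under $\rho_+$, and to a point of $(1,2)$ under $\rho_-$. So, with probability tending to one, $g(J)=2^{k-3}$ under $\rho_0$ and $\rho_+$, while $g(J)=2^{k-2}$ under $\rho_-$.

Let $\chi_0,\chi_\pm$ be the expectations of $\imath_\mu(X^n)/n$ under these sources. This variable is uniformly bounded because $h\ge1$. Put $L(\theta)=(1-\theta)\log(1/q)+\theta\log2$. Lemma~\ref{lem:h}(b) and $\log(1/p)\le2\varepsilon$ give
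\begin{align*}
\chi_0&\ge L(\theta_0)-\gamma\log2-o(1),\\
\chi_+&\le L(\theta_+)-\gamma\log2+\varepsilon+o(1),\\
\chi_-&\le L(\theta_-)-2\gamma\log2+\varepsilon+o(1).
\end{align*}
The function $L$ is affine, and $\delta\log(1/q)=\log16+\delta\log49<3$. Hence, for large $k$,
\begin{equation}
\chi_0-\tfrac12(\chi_++\chi_-)\ge\tfrac1{40},\qquad\chi_--\chi_0\le10 .
\label{eq:kink}
\end{equation}

Write $D_n(\alpha)=\frac1nD(\rho^n\|T(\mu^n,\alpha))$. Subtracting the nonnegative quantities $\frac1nD(\rho_\pm^n\|T(\mu^n,\alpha))$ shows that
\[
D_n(\alpha)\ge\alpha(\chi_0-\chi_\pm)+H_{\theta_\pm}-H_{\theta_0}-o(1),
\]
where the $o(1)$ does not depend on $\alpha$. The type-2 entropy rate $H_\theta$ is smooth and has negative derivative at $\theta_0$. So there are constants $c_1,c_2>0$, independent of small $\delta$, with
\[
H_{\theta_-}-H_{\theta_0}\ge c_1\delta,\qquad\tfrac12(H_{\theta_+}+H_{\theta_-})-H_{\theta_0}\ge-c_2\delta^2 .
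\]
Together with~\eqref{eq:kink}, this gives for all $\alpha\ge0$
\[
D_n(\alpha)\ge c_1\delta-10\alpha-o(1),\qquad D_n(\alpha)\ge\frac\alpha{40}-c_2\delta^2-o(1).
\]
Adding the first inequality to $400$ times the second yields $401D_n(\alpha)\ge c_1\delta-400c_2\delta^2-o(1)$. Choosing $\delta$ small enough completes the proof.
\end{IEEEproof}

\section{Concluding Remarks and Future Work}
\label{sec:end}

We have shown that sharing the guesswork of a source forces a tilt, to an accuracy that depends on the memory of that source. The tilt is exact for memoryless sources and non-lattice Markov chains. It holds up to vanishing relative entropy for non-lattice hidden Markov sources, and up to a constant factor for quasi-multiplicative sources. For general mixing sources it can fail on the exponential scale.

Some questions remain. We have characterized bounded cost and, in the non-lattice case, vanishing cost. For a general hidden Markov source we have not determined which orders $\alpha$ give zero cost at every length. Examples~\ref{ex:lattice} and~\ref{ex:boost} show two different ways in which this can happen without an exact tilt. The gap in Theorem~\ref{thm:counter} is proved along a sequence of lengths, and we do not know whether it can hold at all large lengths, or on a binary alphabet.

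\end{document}
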